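\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\renewcommand{\Im}{{\operatorname{Im}\,}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\wt}{\widetilde}
\newcommand{\vol}{{\operatorname{Vol}}}
\newcommand{\supp}{{\operatorname{Supp}\,}}
\newcommand{\ccal}{\mathcal{C}}
\newcommand{\dcal}{\mathcal{D}}
\newcommand{\hcal}{\mathcal{H}}
\newcommand{\ical}{\mathcal{I}}
\newcommand{\lcal}{\mathcal{L}}
\newcommand{\ncal}{\mathcal{N}}
\newcommand{\scal}{\mathcal{S}}
\newcommand{\tcal}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}

\newtheorem{theo}{{\sc Theorem}}[section]
\newtheorem{prob}[theo]{{\sc Problem}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newtheorem{prop}[theo]{{\sc Proposition}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title[Counting supersymmetric vacua]
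{Counting supersymmetric vacua:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Douglas, Shiffman and Zelditch proved an asymptotic formula for the
smoothly weighted number of supersymmetric type IIb flux vacua with
tadpole at most $L$ on a Calabi-Yau $3$-fold, with relative remainder
$O(L^{-2b_3/(2b_3+1)})$. This article gives a short proof of their
theorem. The tadpole form is linear in each flux coordinate, so the sum
over one coordinate can be carried out directly. What is left is a
sawtooth sum, which is estimated by summation by parts. The proof uses no
Poisson summation, stationary phase, mollification or dyadic
decomposition. It also improves the remainder to $O(L^{-1})$ for
$b_3\ge4$, which is best possible, and to $O(L^{-1}\log^2L)$ for $b_3=2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

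A supersymmetric vacuum of a type IIb flux compactification is a critical
point of a {\it flux superpotential}, a holomorphic section of a line
bundle over a moduli space of complex structures. The superpotentials
range over the lattice points in a hyperbolic shell $0\le Q\le L$.
Ashok-Douglas \cite{AD} and Denef-Douglas \cite{DD} computed the
distribution of the vacua by treating the fluxes as continuous variables.
The main theorem of Douglas-Shiffman-Zelditch \cite[Theorem~1.4]{DSZ}
shows that this approximation is valid as $L\to\infty$ and bounds the
error. A proof of that theorem has two tasks:
\begin{enumerate}
\item to compare a lattice sum over the shell with an integral;
\item to rewrite the integral as one over moduli space.
\end{enumerate}
The second is a change of variables. The analytic work lies in the first,
and in \cite{DSZ} it rests on the curvature of the quadric $Q=L$. Our
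purpose is to show that it becomes elementary if one uses instead the
shape of $Q$ in lattice coordinates, namely $Q=2\sum x_jy_j$. We carry out
both tasks in full. The only results we import are the textbook facts from
Hodge theory listed in \S\ref{CY}.

\subsection{Background and notation}\label{BGR}

Let $X$ be a compact K\"ahler $3$-fold with trivial canonical bundle and
$b_1(X)=0$. Let $\tcal$ be its Teichm\"uller space of complex structures
and $\hcal$ the upper half plane. The {\it configuration space} $\ccal$ is
an open subset of $\tcal\times\hcal$, with points $Z=(z,\tau)$ and complex
dimension $m=h^{2,1}+1=b_3/2$. The case treated in \cite{DSZ} is that of a
fundamental domain for the modular group, with the effect of its boundary
excluded (see \cite[\S7.2]{DSZ}). For test functions on the quotient whose
support crosses that boundary, see the remark in \S\ref{MAINPROOF}.

Let $\Om_z$ be a local holomorphic frame for $H^{3,0}_z(X)$, and put
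\begin{equation}\label{KP}
K_X(z)=-\log\Big(i\int_X\Om_z\wedge\overline\Om_z\Big),\qquad
K(Z)=K_X(z)-\log\Im\tau .
\end{equation}
The Weil-Petersson metric is $K_{j\bar k}=\partial_j\bar\partial_kK$, with
$\omega_{WP}=\frac i2\partial\bar\partial K$ and
$d\vol_{WP}=\omega_{WP}^m/m!$. The line bundle $\lcal\to\ccal$ is the dual
of $H^{3,0}_z(X)\otimes H^{1,0}_\tau(T^2)$. In the frame $e_\lcal$ dual to
$\Om_z\otimes(dx+\tau\,dy)$, its metric and Chern connection are
\begin{equation}\label{CONN}
|e_\lcal|^2=e^K,\qquad
\nabla(g\,e_\lcal)=(\partial g+g\,\partial K)\otimes e_\lcal
\quad(g\text{ holomorphic}).
\end{equation}
These are the normalizations of \cite[\S2.1]{DSZ}.

A pair of fluxes $F,H\in H^3(X,\R)$ determines the superpotential
\begin{equation}\label{W}
W(z,\tau)=\Big(\int_X(F+\tau H)\wedge\Om_z\Big)\,e_\lcal .
\end{equation}
We identify $W$ with the pair $(F,H)$. The pairs form a real vector space
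$\scal$ of dimension $2b_3$, and the integral pairs form a lattice
$\scal^\Z$. The {\it tadpole form} is
$$Q[W]=-i\int_X(F+iH)\wedge(F-iH)=2\int_XH\wedge F .$$
By Poincar\'e duality, the intersection pairing on $H^3(X,\Z)$ modulo
torsion is unimodular. Expanding $H$ in an integral basis and $F$ in the
dual basis, we obtain coordinates $(x,y)\in\R^{b_3}\times\R^{b_3}$ on
$\scal$ in which
\begin{equation}\label{SPLIT}
\scal^\Z=\Z^{2b_3},\qquad Q=2\,x\cdot y .
\end{equation}

\subsection{Statement of the problem}

Let $\scal_Z=\{W\in\scal:\nabla W(Z)=0\}$. The {\it incidence relation} is
$$\ical=\{(Z,W):Z\in\ccal,\ W\in\scal_Z\sm\{0\}\},$$
with projections $\rho(Z,W)=Z$ and $\pi(Z,W)=W$. The zero superpotential
is omitted throughout. We shall see in Lemma \ref{ISOM} that $Q$ is
positive definite on $\scal_Z$. We write $dW$ for the resulting Euclidean
measure on $\scal_Z$, and $\chi_{Q_Z}$ for the characteristic function of
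$\{0<Q<1\}\subset\scal_Z$.

To define the Hessian at $Z_0$, choose holomorphic coordinates with
$K_{j\bar k}(Z_0)=\delta_{jk}$ and a holomorphic frame $\wt e$ for $\lcal$
of length $1$ at $Z_0$, and write
\begin{equation}\label{E}
\nabla W(Z)=\sum_{j=1}^mE_j(Z,W)\,dZ^j\otimes\wt e,\qquad
E=(E_1,\dots,E_m).
\end{equation}
For $W\in\scal_{Z_0}$, the {\it complex Hessian} $H^cW(Z_0)$ is the matrix
$\partial(E,\bar E)/\partial(Z,\bar Z)$ at $Z_0$. Its determinant is the
real Jacobian determinant of $Z\mapsto E(Z,W)$. The {\it discriminant
locus} $\wt\dcal\subset\ical$ is the set where this determinant vanishes.

A function $\psi$ on $\ical$ is {\it homogeneous of order $\al$} if
$\psi(Z,rW)=r^\al\psi(Z,W)$ for all $r>0$. The number of vacua, weighted
by $\psi$, is
$$\ncal_\psi(L)=\sum\big\{\psi(Z,W):(Z,W)\in\ical,\ W\in\scal^\Z,\
Q[W]\le L\big\}.$$

\begin{prob}
How closely is $\ncal_\psi(L)$ approximated by the corresponding integral
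over real fluxes?
\end{prob}

\subsection{Statement of the results}

Put $\la_b(L)=1$ for $b\ge3$, and $\la_2(L)=\log^2L$.

\begin{theo}\label{MAIN}
Let $\psi$ be a smooth function on $\ical$, homogeneous of order
$\al\ge0$, whose support is disjoint from $\wt\dcal$ and has compact image
in $\ccal$. Then as $L\to\infty$,
\begin{multline*}
\ncal_\psi(L)=L^{b_3+\al/2}\bigg[\int_\ccal\int_{\scal_Z}\psi(Z,W)\,
|\det H^cW(Z)|\,\chi_{Q_Z}(W)\,dW\,d\vol_{WP}(Z)\\
+O\big(L^{-1}\la_{b_3}(L)\big)\bigg].
\end{multline*}
In particular, the remainder in the brackets is
$O\big(L^{-\frac{2b_3}{2b_3+1}}\big)$ for every $b_3$.
\end{theo}

The last assertion is Theorem 1.4 of \cite{DSZ}. When the leading
coefficient is non-zero, the remainder is not $o(L^{-1})$. Indeed,
\eqref{SPLIT} gives $\ncal_\psi(L+1)=\ncal_\psi(L)$ for even integers $L$,
whereas the two main terms differ by a quantity of exact order
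$L^{b_3+\al/2-1}$.

Task (1) is accomplished by the following lattice point theorem.

\begin{theo}\label{LATTICE}
Let $b\ge2$, and let $P(v)=x\cdot y$ for $v=(x,y)\in\R^b\times\R^b$. Let
$f\in C^\infty(\R^{2b}\sm\{0\})$ be homogeneous of degree $\al\ge0$, and
suppose that its support in $\R^{2b}\sm\{0\}$ is contained in $\{P>0\}$.
Then as $M\to\infty$,
$$S_f(M):=\sum_{\substack{v\in\Z^{2b}\sm\{0\}\\P(v)\le M}}f(v)
=\int_{\{P\le M\}}f\,dv+O\big(M^{b+\al/2-1}\la_b(M)\big).$$
\end{theo}

The idea is to count in columns parallel to the $y_1$-axis. For $x_1>0$, a
column ends at the height
$$\frac{M-x_2y_2-\dots-x_by_b}{x_1}\,,$$
and the difference between its sum and its integral is governed by the
fractional part of this number. For fixed $x$, the fractional part is that
of a {\it linear} function of $y_2,\dots,y_b$. Hence only linear
exponential sums occur.

\subsection{Relations to earlier work in physics and mathematics}

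We begin with the leading coefficient, which is due to \cite{AD,DD}. Our
Lemma \ref{ISOM} is a form of the expression for the tadpole in a Hodge
basis given by Denef and Douglas \cite[\S2.1]{DD}. Proposition \ref{PUSH}
is the change of variables made in \cite[\S\S4.2--4.3]{DSZ} with Leray
forms and an entry-by-entry evaluation of a determinant. Here the value of
that determinant comes from the fact that the map in question is an
isometry. In this part of the proof only the presentation is new.

The lattice point argument is where we depart from \cite{DSZ}. The proof in
\cite[\S5]{DSZ}, which is also outlined in \cite{Ze}, follows the method of
van der Corput and Hlawka \cite{Hl}. It uses a Littlewood-Paley
decomposition at the origin, a mollification at the boundary with an
optimized width, Poisson summation for both pieces, and stationary phase on
the quadric. A further partial summation is needed when $\al>0$. We know of
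no other proof of the vacuum counting theorem in the literature. Nechayeva
and Randol \cite{NR} study the same kind of weighted lattice sum for other
classes of bodies.

The size of the remainder in Theorem \ref{LATTICE} is what number theory
leads one to expect. For rational ellipsoids it goes back to Landau and
Walfisz (see the survey \cite{IKKN}). Hyperbolic shells are treated by
Bentkus-G\"otze \cite{BG} in at least nine variables and by
Buterus-G\"otze-Hille-Margulis \cite{BGHM} in at least five. The circle
method of Heath-Brown \cite{HB}, refined in \cite{DKMV}, counts smoothly
weighted points on individual level sets. These works cover much more
general forms and are considerably longer; we use none of them.

Our own tools are classical. Counting by columns and expanding the
resulting sawtooth function is the standard opening in the divisor and
circle problems (see \cite{IKKN,IK}). For a recent use of sawtooth sums in
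counting solutions of the determinant equation, see Chapman-Mudgal
\cite{CM}. The estimate \eqref{BILINEAR} below is a smoothly weighted
version of the familiar bound for bilinear exponential sums associated
with Vinogradov. The contribution of this article is the observation that
these tools suffice for the vacuum counting problem and give its sharp
remainder for $b_3\ge4$.

\section{Background on Calabi-Yau manifolds}\label{CY}

Define a Hermitian form on $H^3(X,\C)$ by
$\langle A,B\rangle=-i\int_XA\wedge\overline B$. We use the following
standard facts \cite{GH,GHJ,Ti}.
\begin{itemize}
\item {\it Hodge-Riemann relations.} The Hodge decomposition of
$H^3(X,\C)$ is orthogonal for this form. The form is positive definite on
$H^+_z:=H^{2,1}_z\oplus H^{0,3}_z$ and negative definite on
$H^-_z:=H^{3,0}_z\oplus H^{1,2}_z$. (Every class is primitive because
$b_1=0$.)
\item {\it Unobstructedness, Griffiths transversality and local Torelli.}
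The space $\tcal$ is smooth of dimension $h^{2,1}$. In local holomorphic
coordinates, the derivatives $\partial_j\Om_z$ lie in
$H^{3,0}_z\oplus H^{2,1}_z$ and, together with $\Om_z$, form a basis of it.
\end{itemize}

Put $\chi_j=\partial_j\Om+(\partial_jK_X)\Om$. Applying $\partial_j$ to
$\langle\Om,\Om\rangle=-e^{-K_X}$ gives $\langle\chi_j,\Om\rangle=0$, so
the $\chi_j$ form a basis of $H^{2,1}_z$. Applying $\bar\partial_k$ to
$\langle\chi_j,\Om\rangle=0$ then gives the well-known formula
\begin{equation}\label{GIJ}
\langle\chi_j,\chi_k\rangle=e^{-K_X}\,\partial_j\bar\partial_kK_X .
\end{equation}

\section{Critical points and the leading coefficient}

\subsection{The covariant derivative as an isometry}

\begin{lem}\label{ISOM}
For each $Z\in\ccal$ there is a $Q$-orthogonal decomposition
$\scal=\scal_Z\oplus\scal_Z^\perp$ into subspaces of real dimension $b_3$.
The form $Q$ is positive definite on $\scal_Z$, and
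$Q[W]=-|\nabla W(Z)|^2$ for $W\in\scal_Z^\perp$.
\end{lem}

\begin{proof}
The map $W\mapsto A=F+\tau H$ is a real linear isomorphism
$\scal\to H^3(X,\C)$, and $\langle A,A\rangle=(\Im\tau)\,Q[W]$. Choose
$\Om$ and the coordinates so that $K_X=0$ and
$\partial_j\bar\partial_kK_X=\delta_{jk}$ at $z$. By \eqref{GIJ}, the
classes $\Om,\overline\chi_1,\dots,\overline\chi_{m-1}$ form an orthonormal
basis of $H^-_z$ for $-\langle\,,\rangle$.

The tangent vectors $\partial_1,\dots,\partial_{m-1}$ and
$(\bar\tau-\tau)\partial_\tau$ are orthonormal at $Z$, and
$\partial_\tau K=(\bar\tau-\tau)^{-1}$. By \eqref{CONN} and \eqref{W}, the
components of $\nabla W$ along these vectors are $e_\lcal$ times
$$\int_XA\wedge\chi_j\qquad\text{and}\qquad
\int_X\big((\bar\tau-\tau)H+A\big)\wedge\Om=\int_X\overline A\wedge\Om .$$
Since $|e_\lcal|^2=1/\Im\tau$ at $Z$, we get
$$(\Im\tau)\,|\nabla W(Z)|^2
=\sum_j|\langle A,\overline\chi_j\rangle|^2+|\langle A,\Om\rangle|^2
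=-\langle A^-,A^-\rangle,$$
where $A^-$ is the component of $A$ in $H^-_z$. Thus $\scal_Z$ corresponds
to $H^+_z$ and $\scal_Z^\perp$ to $H_z^-$, and all the assertions follow.
\end{proof}

\subsection{Summing over the critical points of one superpotential}

\begin{prop}\label{PUSH}
Let $\psi$ be as in Theorem \ref{MAIN}. Then
$$f(W):=\sum_{Z:\,\nabla W(Z)=0}\psi(Z,W)$$
is smooth on $\scal\sm\{0\}$, homogeneous of degree $\al$ and supported in
$\{Q>0\}$. Moreover,
\begin{equation}\label{LEAD}
\int_{\{Q\le1\}}f\,dx\,dy=\int_\ccal\int_{\scal_Z}\psi\,|\det H^cW(Z)|\,
\chi_{Q_Z}\,dW\,d\vol_{WP}.
\end{equation}
\end{prop}

\begin{proof}
By Lemma \ref{ISOM}, the spaces $\scal_Z$ form a smooth vector bundle of
rank $b_3$, so $\ical$ is a manifold of the same dimension as $\scal$. We
first show that the Jacobian of $\pi:\ical\to\scal$, relative to the
measures $dW\,d\vol_{WP}$ and $dx\,dy$, is $|\det H^cW(Z)|$.

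Fix $(Z_0,W_0)\in\ical$ and let $E$ be as in \eqref{E}. For $W\in\scal$,
let $u\in\R^{b_3}$ be the coordinates of its $\scal_{Z_0}$-component in a
$Q$-orthonormal basis, and let $w=E(Z_0,W)\in\C^m$. By Lemma \ref{ISOM},
$(u,w)$ are real linear coordinates on $\scal$ and $Q=|u|^2-|w|^2$. The
matrix of $Q$ has determinant $\pm1$ both in these coordinates and in the
coordinates \eqref{SPLIT}, so $dx\,dy=du\,dw$.

Near $(Z_0,W_0)$ we use $(u,Z)$ as coordinates on $\ical$. In them the
measure $dW\,d\vol_{WP}$ has density $1$ at that point. Since $E$ is real
linear in $W$, differentiating the identity $E(Z,W)=0$ along $\ical$ at
$(Z_0,W_0)$ gives $dw=-d_ZE(Z_0,W_0)$. Hence $\pi:(u,Z)\mapsto(u,w)$ has
Jacobian $|\det d_ZE|=|\det H^cW_0(Z_0)|$, as claimed.

It follows that $\pi$ is a local diffeomorphism off $\wt\dcal$. It commutes
with dilations of $W$, and $(\supp\psi)/\R^+$ is compact. By a finite
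dilation-invariant partition of unity, we may therefore assume that $\psi$
is supported in a dilation-invariant open set $V$ which $\pi$ maps
diffeomorphically onto an open cone in $\{Q>0\}$. Then $f$ is
$\psi\circ(\pi|_V)^{-1}$ extended by zero. This function has the stated
properties, and \eqref{LEAD} is the change of variables formula.
\end{proof}

\section{Counting lattice points: proof of Theorem \ref{LATTICE}}

Implied constants in this section depend only on $f$. We may assume that
$M$ is an integer, since replacing $M$ by $\lfloor M\rfloor$ leaves the sum
unchanged and changes the integral, a constant multiple of $M^{b+\al/2}$,
by $O(M^{b+\al/2-1})$. Put $t=\sqrt M$.

The half-spaces $\{\pm x_j>0\}$ cover $\supp f$. Both $P$ and the lattice
are preserved by $v\mapsto-v$ and by permutations of the pairs $(x_j,y_j)$.
Using a partition of unity on the unit sphere, we may thus assume that
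$x_1>0$ on $\supp f$. By homogeneity and compactness there is then $c>0$
with
\begin{equation}\label{CONE}
x_1\ge c|v|\quad\text{and}\quad P(v)\ge c^2|v|^2\qquad\text{on }\supp f .
\end{equation}

Write $x=(q,x')$, $y=(s,y')$ and $\xi=(q,x',y')\in\R^{2b-1}$, and regard
$f$ as a function of $(\xi,s)$. For $q>0$, the condition $P\le t^2$ reads
$$s\le Y_t(\xi):=\frac{t^2-x'\cdot y'}q\,.$$
For $q>0$ we define
$$h_t(\xi)=\int_{-\infty}^{Y_t(\xi)}f(\xi,s)\,ds,\qquad
a(\xi)=f\big(\xi,Y_1(\xi)\big),$$
and we extend both functions by zero to $q\le0$. The set
$\supp f\cap\{P=1\}$ is a compact subset of $\{q>0\}$ by \eqref{CONE}, so
$a\in C_0^\infty(\{q>0\})$. Finally, let
$\sigma(Y)=\lfloor Y\rfloor+\frac12-Y$ be the sawtooth function.

\subsection{Summing over columns}

\begin{lem}\label{COLUMNS}
We have
$$S_f(t^2)=\int_{\{P\le t^2\}}f\,dv+t^\al R(t)+O(t^{2b-2+\al}),$$
where
$$R(t)=\sum_{\xi\in\Z^{2b-1},\ q\ge1}a(\xi/t)\,\sigma\big(Y_t(\xi)\big).$$
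\end{lem}

\begin{proof}
We use the midpoint rule twice. By Taylor's formula, the integral of a
function $g$ over a unit cube differs from its value at the center by
$O(\sup|D^2g|)$, the supremum being taken over the cube.

Fix $\xi\in\Z^{2b-1}$ with $q\ge1$, and let $Y=Y_t(\xi)$. By \eqref{CONE}
and homogeneity, $f(\xi,\cdot)$ is supported in $|s|\le|\xi|/c$ and its
$j$-th derivative is $O(|\xi|^{\al-j})$. The unit intervals centered at the
integers $s\le Y$ fill out the half-line ending at $Y+\sigma(Y)$. Therefore
\begin{align*}
\sum_{s\le Y}f(\xi,s)
&=\int_{-\infty}^{Y+\sigma(Y)}f(\xi,s)\,ds+O(|\xi|^{\al-1})\\
&=h_t(\xi)+\sigma(Y)f(\xi,Y)+O(|\xi|^{\al-1}).
\end{align*}
Here $f(\xi,Y)=t^\al a(\xi/t)$, because $Y_t(\xi)=tY_1(\xi/t)$. By
\eqref{CONE}, the left side, $h_t(\xi)$ and $a(\xi/t)$ all vanish for
$|\xi|>t/c$. So the total error on summing over $\xi$ is controlled by
\begin{equation}\label{ERR}
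\sum_{\xi\in\Z^{2b-1},\ 0<|\xi|\le Ct}|\xi|^{\al-1}=O(t^{2b-2+\al})
\qquad(C\text{ fixed}).
\end{equation}

It remains to sum $h_t(\xi)=t^{\al+1}h_1(\xi/t)$. The function $h_1$ is
supported in a bounded part of the cone $q\ge c|\xi|$, so it is smooth away
from $0$. For small $\xi$ we have $P\le1$ on the whole support of
$f(\xi,\cdot)$. Near $0$, then, $h_1$ equals $\int_\R f(\xi,s)\,ds$, which
is homogeneous of degree $\al+1$. Hence $D^jh_t(\xi)=O(|\xi|^{\al+1-j})$
for $t=1$, and by scaling this holds uniformly in $t$. We apply the
midpoint rule to the unit cubes centered at the non-zero lattice points,
and note that the cube centered at $0$ contributes $O(1)$. Using
\eqref{ERR} again, we get
$$\sum_\xi h_t(\xi)=\int h_t\,d\xi+O(t^{2b-2+\al}).$$
By Fubini's theorem, $\int h_t\,d\xi=\int_{\{P\le t^2\}}f\,dv$.
\end{proof}

\subsection{The sawtooth sum}

Theorem \ref{LATTICE} follows at once from Lemma \ref{COLUMNS} and the next
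estimate.

\begin{lem}\label{SAW}
If $M=t^2\ge2$ is an integer, then $R(t)=O\big(t^{2b-2}\la_b(M)\big)$.
\end{lem}

\begin{proof}
Write $e(\theta)=e^{2\pi i\theta}$, and recall that
\begin{equation}\label{SINE}
|1-e(j/q)|\ge4|j|/q\qquad\text{for }|j|\le q/2 .
\end{equation}
Since $a\in C_0^\infty(\{q>0\})$, there is a constant $C>1$ such that only
terms with $t/C\le q\le|\xi|\le Ct$ occur in $R(t)$. Fix $q$ in this range.
The function $k\mapsto\sigma(k/q)$ on $\Z/q\Z$ has the finite Fourier
expansion
\begin{equation}\label{FOURIER}
\sigma(k/q)=\frac1{2q}+\sum_{r=1}^{q-1}\frac{e(rk/q)}{q\,(1-e(-r/q))}\,,
\end{equation}
as one sees from $\sum_{k=0}^{q-1}k\zeta^k=q/(\zeta-1)$ for
$\zeta^q=1\ne\zeta$. We regard the constant as the term $r=q$. Taking
$k=M-x'\cdot y'$ leads to the sums
$$T(q,r)=\sum_{x',y'\in\Z^{b-1}}a(\xi/t)\,e(-r\,x'\cdot y'/q),
\qquad1\le r\le q .$$
We claim that
\begin{equation}\label{BILINEAR}
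T(q,r)=O(t^{b-1}d^{\,b-1}),\qquad d=\gcd(q,r).
\end{equation}

Fix $x'$, and let $j\in\Z^{b-1}$ be the residue of $rx'$ modulo $q$ with
entries in $(-q/2,q/2]$. The sum over $y'$ is trivially $O(t^{b-1})$. If
$j\ne0$, let $j_l$ be an entry of largest modulus. Multiplying the sum by
$(1-e(-j_l/q))^b$ replaces $a(\xi/t)$ by its $b$-th difference in the
variable $y'_l$, which is $O(t^{-b})$. By \eqref{SINE} and $q\le Ct$, the
sum over $y'$ is therefore in all cases
$$O\big(t^{b-1}(1+|j|)^{-b}\big).$$
Now each congruence $rx'_l\equiv j_l$ has at most $d$ solutions modulo $q$,
and $|x'|\le C^2q$. So each $j$ arises from $O(d^{\,b-1})$ vectors $x'$.
Since $\sum_{j\in\Z^{b-1}}(1+|j|)^{-b}<\infty$, this proves
\eqref{BILINEAR}.

By \eqref{SINE}, the $r$-th coefficient in \eqref{FOURIER} has modulus at
most $\frac1{4r}+\frac1{4(q-r)}$ for $r<q$. Also $\gcd(q,r)$ is unchanged
under $r\mapsto q-r$. Thus, with $U=Ct$, the sum $R(t)$ is $O(t^{b-1})$
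times
$$\sum_{q\le U}\sum_{r\le q}\frac{\gcd(q,r)^{b-1}}r
\le\sum_{d\le U}d^{\,b-1}\,\frac Ud\sum_{k\le U/d}\frac1{dk}
\le U\sum_{d\le U}d^{\,b-3}\Big(1+\log\frac Ud\Big).$$
For $b=2$ the right side is at most $U(1+\log U)^2$. For $b\ge3$ it is at
most $2U^{b-1}$, because $d^{\,b-3}\le U^{b-3}$ and
$\sum_{d\le U}\log(U/d)\le U$.
\end{proof}

\section{Proof of Theorem \ref{MAIN}}\label{MAINPROOF}

Let $f$ be the function of Proposition \ref{PUSH}. In the coordinates
\eqref{SPLIT} it satisfies the hypotheses of Theorem \ref{LATTICE}, with
$b=b_3\ge2$ and $P=Q/2$. Hence
$$\ncal_\psi(L)=S_f(L/2)=\int_{\{Q\le L\}}f\,dx\,dy
+O\big(L^{b_3+\al/2-1}\la_{b_3}(L)\big).$$
By homogeneity, the integral is $L^{b_3+\al/2}$ times the integral
\eqref{LEAD}. This completes the proof. \qed

\begin{rem}
The theorem also holds when $\ccal$ is read as the quotient orbifold rather
than as an open fundamental domain. Let $\Gamma$ be the modular group
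modulo the kernel of its action, acting properly discontinuously on a
component of $\tcal\times\hcal$. Let $\psi$ be modular invariant and as in
the theorem, except that $\rho(\supp\psi)$ is now compact modulo $\Gamma$.
Choose $\varphi\in C_0^\infty(\tcal\times\hcal)$ with
$\sum_{\gamma\in\Gamma}\varphi(\gamma Z)=1$ on $\rho(\supp\psi)$, and apply
the theorem to $\varphi\psi$. The leading coefficient is then the integral
over the quotient. The sum counts each orbit $\Gamma Z$ with weight
$1/|\Gamma_Z|$, where $\Gamma_Z$ is the stabilizer.

These weights may be dropped. The points of $\supp\varphi$ with
$\Gamma_Z\ne\{1\}$ lie on finitely many complex submanifolds of positive
codimension. The $W$ with $Q[W]\le1$ that are critical at such a point are
therefore covered by finitely many Lipschitz images of the cube
$[0,1]^{2b_3-2}$. The dilate of this set by $\sqrt L$ contains
$O(L^{b_3-1})$ lattice points. By the finite partition of unity in
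Proposition \ref{PUSH}, each of them contributes $O(L^{\al/2})$.
\end{rem}

\end{document}
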